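\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Sh}{Sh}

\title{A sharp inequality for generically stable measures, with and without $NIP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a definable Keisler measure which commutes with itself, in an arbitrary theory, and suppose that $\mu(\phi(x,b))\le\epsilon$ for all $b$. We prove (Proposition \ref{main}) that
\[
\mu^{(n)}\big(\exists y\,(\phi(x_1,y)\wedge\dots\wedge\phi(x_n,y))\big)\le\sum_{t=0}^n\binom nt\sigma_t\,\epsilon^{n-t},
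\]
where $\sigma_t$ is the measure of the set of $t$-tuples shattered by $\phi$. Equality occurs for every $n$, $\epsilon$ and VC-dimension. The case of $\epsilon=0$ in an $NIP$ theory is a theorem of Hrushovski, Pillay and Simon. We deduce (Proposition \ref{rate}) that for a generically stable measure in any theory, the $n$th root of the left hand side tends to $\sup_b\mu(\phi(x,b))$. An $fsg$ group of $SU$-rank $1$ shows (Proposition \ref{example}) that this convergence can be arbitrarily slow.
\end{abstract}

\section{Introduction and preliminaries}

This note gives a sharp quantitative form of the main result of \cite{HPS}, valid for every formula in every theory, and determines how much of that result survives without $NIP$.

Given a measure $\mu_x$ and a formula $\phi(x,y)$, let $\epsilon$ be the supremum of the measures of the instances $\phi(x,b)$. Let $\alpha_n$ be the $\mu^{(n)}$-measure of the set of $n$-tuples lying in a single instance. Hrushovski, Pillay and Simon \cite[Proposition 2.1]{HPS} proved that if the theory is $NIP$, $\mu$ is generically stable and $\epsilon=0$, then $\alpha_n=0$ for some $n$ depending only on $\phi$. The closest later work is by Chernikov and Jiang \cite{CJ}. They derive a local and uniform version from Matou\v sek's fractional Helly theorem \cite{Mat} and extend it to several commuting measures. They also bound $n$ by one more than the burden of the variable $y$. These results say that $\alpha_n$ is small when $\epsilon$ is small, for formulas with the fractional Helly property. For $NIP$ formulas, the sampling arguments of Matou\v sek and of Clarkson and Shor \cite{CS} give the right power of $\epsilon$, but they lose in the coefficient.

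Proposition \ref{main} makes no assumption on the formula, and none of its coefficients can be lowered. When $\epsilon=0$ it says that $\alpha_n$ \emph{equals} the measure of the set of shattered $n$-tuples. This gives a necessary and sufficient condition for the conclusion of \cite{HPS}, for each $n$. When $\phi$ has VC-dimension $d<n$ it gives
\[
\alpha_n\le(1+\epsilon)^d\binom nd\epsilon^{n-d},
\]
while the value $(1-\epsilon)^d\binom nd\epsilon^{n-d}$ is reached or exceeded in the theory of equality. In particular Matou\v sek's theorem holds with an asymptotically optimal constant (Corollary \ref{finite}). For convex sets the optimal constant is due to Kalai \cite{Kalai} and Eckhoff \cite{Eck}. We do not determine the exact maximum of $\alpha_n$ in terms of $n$, $d$ and $\epsilon$ alone; see Remark \ref{open}.

For generically stable \emph{types}, the statement of \cite{HPS} is true in any theory, as is noted there. For measures the correct general statement turns out to be $\alpha_n^{1/n}\to\epsilon$. So if $\epsilon=0$ then $\alpha_n$ decays faster than any exponential, and we show that no better rate holds in general. The example is a group, and it also shows that the characterization of generic sets by nonforking in \cite[Proposition 3.2]{HPS} fails for groups with a smooth invariant measure in supersimple theories. That characterization does hold for such groups in theories with the fractional Helly property \cite{CJ}.

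\medskip
Throughout, $T$ is an arbitrary complete theory with monster model $\monster$. Formulas and definable sets may have parameters, and $[n]=\{1,\dots,n\}$. A \emph{measure} is a global Keisler measure, that is, a finitely additive probability measure on the definable sets in some variable $x$. The measure of a type-definable set is the infimum of the measures of its definable supersets.

A measure $\mu_x$ is \emph{definable} if there is a small model $M$ such that, for each $\psi(x,y)\in L(M)$, the map $b\mapsto\mu(\psi(x,b))$ factors through a continuous function on $S_y(M)$. In that case $(\mu_x\otimes\nu_y)(\psi)=\int\mu(\psi(x,b))\,d\nu(b)$, where we integrate over the type space of a small model containing $M$ and the parameters of $\psi$. We write $\mu^{(n)}$ for the $n$-fold product of $\mu$, and we say that $\mu$ \emph{commutes with itself} if $\mu_x\otimes\mu_{x'}=\mu_{x'}\otimes\mu_x$.

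\begin{defi}\label{gs}
A definable measure $\mu_x$ is \emph{generically stable} if, for every $\phi(x,y)$ and $\delta>0$, there are definable sets $\Theta_m$ with $\mu^{(m)}(\Theta_m)\to1$ such that for all $(a_1,\dots,a_m)\in\Theta_m$ and all $b$,
\[
\Big|\tfrac1m|\{i:\ \models\phi(a_i,b)\}|-\mu(\phi(x,b))\Big|\le\delta .
\]
\end{defi}

Such measures are also called $fim$. In $NIP$ theories they are the generically stable measures of \cite{HPS}, by \cite[Theorem 3.2]{NIP3}. In general we follow the terminology of \cite{CGH2}.

\begin{fact}
(i) \cite[Proposition 2.6]{CG} The product of definable measures is definable, and $\otimes$ is associative on definable measures.
\newline
(ii) \cite{CGH1} A generically stable measure commutes with every definable measure, in particular with itself.
\end{fact}

Thus if $\mu$ is definable and commutes with itself, then $\mu^{(n)}$ is invariant under permutations of the variables. Moreover, for any splitting of $m+l$ variables into $m$ and $l$, and any definable set $D$,
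\begin{equation}\label{fubini}
\mu^{(m+l)}(D)=\int\mu^{(l)}(D_{\bar a})\,d\mu^{(m)}(\bar a),
\end{equation}
where $D_{\bar a}$ is the fibre of $D$ over $\bar a$. For a fixed $b$, the events $\phi(x_i,b)$ are independent under $\mu^{(n)}$.

\begin{defi}\label{notation}
Let $\phi(x,y)$ be a formula and $B$ a nonempty type-definable set in the variable $y$. Let $W_n$ be the set of $(a_1,\dots,a_n)$ such that $\models\bigwedge_i\phi(a_i,b)$ for some $b\in B$. Let $\Sh_n$ be the set of \emph{shattered} tuples, namely those $(a_1,\dots,a_n)$ such that for every $I\subseteq[n]$ there is $b\in B$ with $\{i:\ \models\phi(a_i,b)\}=I$. Given a definable measure $\mu_x$, put
\[
\alpha_n=\mu^{(n)}(W_n),\qquad \sigma_n=\mu^{(n)}(\Sh_n),\qquad \epsilon=\sup_{b\in B}\mu(\phi(x,b)).
\]
The \emph{VC-dimension} of $(\phi,B)$ is the supremum of the $d$ with $\Sh_d\ne\emptyset$.
\end{defi}

The sets $W_n$ and $\Sh_n$ are type-definable, and are definable if $B$ is. We use the conventions $\sigma_0=1$ and $0^0=1$. The setting of \cite[Proposition 2.1]{HPS} is that where $B$ consists of all tuples, and that of \cite[Remark 2.2]{HPS} is $B=\{b:\mu(\phi(x,b))=0\}$.

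The combinatorial core of the paper is the following lemma. Let $X_1,\dots,X_n$ be disjoint finite sets. A \emph{partial transversal} is a subset of their union with at most one point in each $X_i$, and a \emph{transversal} has exactly one point in each. A family $\F$ \emph{shatters} $A$ if every subset of $A$ has the form $F\cap A$ with $F\in\F$.

\begin{lemma}\label{count}
Let $k_1,\dots,k_n$ be positive integers. Let $\F$ be a family of subsets of $X_1\cup\dots\cup X_n$ with $|F\cap X_i|\le k_i$ for all $F\in\F$ and all $i$. Then the number of transversals contained in some member of $\F$ is at most
\[
\sum_A\ \prod_{i:\,A\cap X_i=\emptyset}k_i ,
\]
where $A$ ranges over the partial transversals shattered by $\F$.
\end{lemma}

The proof combines two known devices. The first is the reduction of monomials in the algebraic proofs of the Sauer--Shelah lemma \cite{FP,Smo}. The second is the use of vectors in general position, as in the multilinear proofs of the optimal fractional Helly theorems for convex sets \cite{AK,BGT}.

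\begin{proof}
For each $i$ choose vectors $v_a\in\R^{k_i}$, for $a\in X_i$, such that any $k_i$ or fewer of them are linearly independent. For a set $A$, let $u_A\in\R^{\F}$ be the function with $u_A(F)=1$ if $A\subseteq F$ and $u_A(F)=0$ otherwise. For a transversal $S=\{a_1,\dots,a_n\}$ with $a_i\in X_i$, put
\[
v_S=v_{a_1}\otimes\dots\otimes v_{a_n}\in V:=\R^{k_1}\otimes\dots\otimes\R^{k_n},\qquad w_S=u_S\otimes v_S\in\R^{\F}\otimes V .
\]
Let $\mathcal W$ be the set of transversals contained in a member of $\F$.

We first check that the $w_S$, for $S\in\mathcal W$, are linearly independent. Suppose $\sum_Sc_Sw_S=0$. Evaluating at $F\in\F$ gives $\sum_{S\subseteq F}c_Sv_S=0$. For each $i$ the vectors $v_a$ with $a\in F\cap X_i$ are independent, so the tensors $v_S$ with $S\subseteq F$ are independent. Hence $c_S=0$ whenever $S\subseteq F$. As $F$ was arbitrary, all $c_S$ vanish.

Next suppose that $A$ is not shattered, and let $A'\subseteq A$ be a subset not of the form $F\cap A$. Then, as functions on $\F$,
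\[
\prod_{a\in A'}u_{\{a\}}\prod_{a\in A\setminus A'}(1-u_{\{a\}})=0 .
\]
Expanding, we find that $u_A$ is a linear combination of the $u_{A''}$ with $A''\subsetneq A$. By induction on size, each $u_S$ is therefore a linear combination of the $u_A$ with $A\subseteq S$ and $A$ shattered.

For a partial transversal $A$, let $V_A\subseteq V$ be the tensor product whose $i$th factor is the line $\R v_a$ if $A\cap X_i=\{a\}$, and is $\R^{k_i}$ if $A\cap X_i=\emptyset$. If $A\subseteq S$ then $v_S\in V_A$. So every $w_S$ lies in the sum of the spaces $u_A\otimes V_A$ over the shattered partial transversals $A$. It follows that $|\mathcal W|\le\sum_A\dim V_A$, as required.
\end{proof}

\section{Main result}

\begin{prop}\label{main}
Let $T$ be any theory and $\mu_x$ a definable measure which commutes with itself, for instance a generically stable measure. Let $\phi(x,y)$ be any formula and $B$ any nonempty type-definable set. Then for every $n\ge1$, in the notation of Definition \ref{notation},
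\[
\alpha_n\le\sum_{t=0}^n\binom nt\sigma_t\,\epsilon^{n-t}.
\]
\end{prop}

\begin{proof}
We first reduce to the case where $B$ is definable. Write $B$ as the intersection of a small downward directed family of definable sets $B'$. By compactness and the definability of $\mu$, the number $\epsilon$ for $B$ is the infimum of the corresponding numbers for the $B'$. By compactness again, $\Sh_t$ is the intersection of the corresponding definable sets for the $B'$, so $\sigma_t$ is also the infimum of the corresponding numbers. Since $\alpha_n$ can only increase when $B$ is replaced by $B'$, it suffices to prove the inequality for each $B'$.

So assume $B$ is definable. Fix $\delta>0$, let $N\ge2$, and put $k=\lceil(\epsilon+\delta)N\rceil$. We consider arrays $\bar a=(a_{ij}:i\in[n],\,j\in[N])$, with the measure $\mu^{(nN)}$. Call $b\in B$ \emph{sparse for $\bar a$} if for each $i$ there are at most $k$ indices $j$ with $\models\phi(a_{ij},b)$. For $f:[n]\to[N]$, let $D_f$ be the set of arrays $\bar a$ such that
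\[
\models\phi(a_{1,f(1)},b)\wedge\dots\wedge\phi(a_{n,f(n)},b)\quad\text{for some $b$ sparse for $\bar a$.}
\]
This is a definable set. We claim that
\begin{equation}\label{lower}
\mu^{(nN)}(D_f)\ge\alpha_n-\frac n{4\delta^2N}.
\end{equation}

Fix values of the $n$ entries $a_{i,f(i)}$ forming a tuple in $W_n$, and fix $b\in B$ witnessing this. In each row, the number of the other $N-1$ entries which satisfy $\phi(x,b)$ has a binomial distribution, with mean at most $\epsilon N$ and variance at most $N/4$. By Chebyshev's inequality it is $k$ or more with probability at most $1/(4\delta^2N)$. If this happens in no row, then $b$ is sparse for the array. So the fibre of $D_f$ over the fixed entries has measure at least $1-n/(4\delta^2N)$. Now \eqref{lower} follows from \eqref{fubini}.

Given an array $\bar a$, apply Lemma \ref{count} with $X_i=\{i\}\times[N]$, with $k_i=k$, and with $\F$ the family of sets $\{(i,j):\ \models\phi(a_{ij},b)\}$ for $b$ sparse for $\bar a$. A partial transversal shattered by $\F$ indexes a tuple which is shattered in the sense of Definition \ref{notation}. Therefore
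\[
|\{f:\bar a\in D_f\}|\le\sum_{I\subseteq[n]}k^{n-|I|}\,\big|\{g:I\to[N]\ :\ (a_{i,g(i)})_{i\in I}\in\Sh_{|I|}\}\big| .
\]
Both sides are finite linear combinations of indicator functions of definable sets of arrays. Integrating against $\mu^{(nN)}$ and using \eqref{lower}, we get
\[
N^n\Big(\alpha_n-\frac n{4\delta^2N}\Big)\le\sum_{t=0}^n\binom nt k^{n-t}N^t\sigma_t .
\]
Divide by $N^n$, let $N\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{cor}\label{vc}
Let $\mu$, $\phi$ and $B$ be as in Proposition \ref{main}.
\newline
(i) If $\epsilon=0$ then $\alpha_n=\sigma_n$ for all $n$. In particular $\mu^{(n)}(W_n)=0$ if and only if almost no $n$-tuple is shattered.
\newline
(ii) If $(\phi,B)$ has VC-dimension at most $d$ and $n>d$, then
\[
\alpha_n\le\sum_{t=0}^d\binom nt\epsilon^{n-t}\qquad\text{and}\qquad\alpha_n\le\min\{2,(1+\epsilon)^d\}\binom nd\epsilon^{n-d}.
\]
\end{cor}

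\begin{proof}
(i) The proposition gives $\alpha_n\le\sigma_n$, and $\Sh_n\subseteq W_n$.

(ii) The first bound holds because $\sigma_t\le1$ for all $t$ and $\sigma_t=0$ for $t>d$. Let $m=n-d$ and $Q=\binom nd\epsilon^m$. Since $\binom n{d-i}\le\binom nd\binom di$, the sum is at most $(1+\epsilon)^dQ$. It remains to show $\alpha_n\le2Q$, for which we may assume $Q<1$. Since $\binom nd\ge d^m/m!$, we then have $(d\epsilon)^m<m!\le((m+1)/2)^m$. So for $1\le t\le d$ the ratio of the term of index $t-1$ to that of index $t$ is
\[
\frac{t\epsilon}{n-t+1}\le\frac{d\epsilon}{m+1}\le\frac12
\]
(if $\epsilon=0$ all terms vanish). Hence the sum is at most $2Q$.
\end{proof}

\begin{ex}\label{equality}
Equality holds in Proposition \ref{main} for every $n$, every VC-dimension $d$ and every $\epsilon\in[0,1)$. Let $T$ be the theory of an infinite set, $c$ an element, and $p$ the nonrealized global $1$-type. Let $\mu$ give mass $\epsilon$ to $c$ and mass $1-\epsilon$ to $p$. It is generically stable, as $T$ is stable. Let $\phi(x,y_1,\dots,y_d)$ be
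\[
x=c\ \vee\ x=y_1\ \vee\dots\vee\ x=y_d ,
\]
and let $B$ consist of all tuples. Every instance has measure $\epsilon$, and the VC-dimension is $d$. Almost surely, the entries of a tuple which differ from $c$ are distinct. So $\sigma_t=(1-\epsilon)^t$ for $t\le d$, and
\[
\alpha_n=\sum_{t=0}^{\min(d,n)}\binom nt(1-\epsilon)^t\epsilon^{n-t}=\sum_{t=0}^n\binom nt\sigma_t\,\epsilon^{n-t}.
\]
Taking $d=t$ and letting $\epsilon\to0$ shows that none of the coefficients $\binom nt$ in Proposition \ref{main} can be lowered. The example also shows that the bounds of Corollary \ref{vc}(ii) are optimal up to a factor $1+O(d\epsilon)$ when $d\epsilon$ is small, uniformly in $n$.
\end{ex}

Proposition \ref{main} has content even for finite structures, where every measure is definable and $\mu^{(n)}$ is the usual product measure.

\begin{cor}\label{finite}
(i) Let $A_1,\dots,A_N$ be subsets of a set $Y$, with $N>d$, no $d+1$ of which are Boolean independent. Suppose that at least $\alpha\binom N{d+1}$ of the $(d+1)$-element subfamilies have nonempty intersection, where $0<\alpha\le1$. Then some point lies in at least $\big((1+\alpha)^{1/(d+1)}-1\big)N$ of the sets.
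\newline
(ii) In a finite probability space, let $\mathcal R$ be a family of VC-dimension at most $d$ whose members have measure at least $\eta$. For $n>d$, the probability that $n$ independent random points all avoid some member of $\mathcal R$ is at most $\sum_{t=0}^d\binom nt(1-\eta)^{n-t}$.
\end{cor}

\begin{proof}
(i) Identifying points which lie in the same sets, we may assume $Y$ is finite. Let $\mu$ be uniform on $[N]$ and let $\phi(x,y)$ say $y\in A_x$. The set of entries of a random tuple in $[N]^{d+1}$ can be extended at random to a uniformly distributed $(d+1)$-element subset of $[N]$. So $\alpha\le\alpha_{d+1}$, and $\alpha_{d+1}\le(1+\epsilon)^{d+1}-1$ by Corollary \ref{vc}(ii).

(ii) Apply Corollary \ref{vc}(ii) to the complements of the members of $\mathcal R$.
\end{proof}

The constant in (i) is $\alpha/(d+1)+O(\alpha^2)$. By finite versions of Example \ref{equality}, no constant larger than the Kalai--Eckhoff value $1-(1-\alpha)^{1/(d+1)}$ is possible, and this has the same first order term. The bound in (ii) is the one familiar from sample compression schemes of size $d$ \cite{FW}. Here it holds for the whole family at once, and no compression scheme is assumed.

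\begin{rem}
Proposition \ref{main} has a version for several measures, which makes the colorful theorem of \cite{CJ} explicit for formulas of small VC-dimension. Let $\mu_1,\dots,\mu_n$ be definable measures, each commuting with itself and with the others. Suppose that $\mu_i(\phi_i(x_i,b))\le\epsilon_i$ for all $b\in B$. For $I\subseteq[n]$, let $\sigma_I$ be the $\bigotimes_{i\in I}\mu_i$-measure of the set of $(a_i)_{i\in I}$ such that every pattern of truth values of the $\phi_i(a_i,y)$, $i\in I$, is realized in $B$. Then
\[
(\mu_1\otimes\dots\otimes\mu_n)\Big(\exists y\in B\ \bigwedge_i\phi_i(x_i,y)\Big)\le\sum_{I\subseteq[n]}\sigma_I\prod_{i\notin I}\epsilon_i .
\]
The proof is the same, using $\mu_i$, $\phi_i$ and $k_i=\lceil(\epsilon_i+\delta)N\rceil$ in row $i$.

Commutation cannot be omitted from Proposition \ref{main}. In a dense linear order, the type at $+\infty$ and the formula $x<y$ have $\epsilon=0$, $\sigma_2=0$ and $\alpha_2=1$.
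\end{rem}

\begin{rem}\label{open}
By analogy with convex sets, one might expect Example \ref{equality} to maximize $\alpha_n$ among all families with given $d$ and $\epsilon$. It does not. The $2$-element subsets of a $3$-element set, with the uniform measure, have $d=1$, $\epsilon=2/3$ and $\alpha_2=1$, whereas Example \ref{equality} gives $8/9$. We do not know the exact maximum. We also do not know whether the factor $\min\{2,(1+\epsilon)^d\}$ in Corollary \ref{vc}(ii) can be replaced by $1$.
\end{rem}

\section{Generically stable measures without $NIP$}

For a generically stable measure in an arbitrary theory, the numbers $\sigma_n$ need not vanish. We will see that they decay faster than any exponential, in analogy with Talagrand's characterization of Glivenko--Cantelli classes \cite{Tal1}. The next lemma is proved by his method of induction on the number of coordinates \cite{Tal2}.

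For a nonempty definable set $D$ of $n$-tuples, let $Z_D(\bar a)$ be the largest number of coordinates in which $\bar a$ agrees with a member of $D$. This function has finitely many values and definable level sets.

\begin{lemma}\label{agree}
If $\mu$ is definable and $n\ge1$, then $\int Z_D\,d\mu^{(n)}\ge\frac n2\,\mu^{(n)}(D)^{1/n}$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and put $u_0=e^{-1/\lambda}$ and $c=\lambda-\lambda\log\lambda-u_0$. We show by induction on $n\ge0$ that, for all definable $D$ of positive measure,
\begin{equation}\label{ind}
\int Z_D\,d\mu^{(n)}\ge\lambda\log\mu^{(n)}(D)+nc .
\end{equation}
For $n=0$ both sides are $0$. For $n\ge1$, let $D_a$ be the fibre of $D$ over the first coordinate $a$. The function $\mu^{(n-1)}(D_a)$ is continuous on a compact type space, so it attains its maximum $r>0$ at some $a^*$. Put $u(a)=\mu^{(n-1)}(D_a)/r$ and $\bar u=\int u\,d\mu=\mu^{(n)}(D)/r$.

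We have $Z_D(a,\bar a')\ge Z_{D_{a^*}}(\bar a')$, and also $Z_D(a,\bar a')\ge1+Z_{D_a}(\bar a')$ when $D_a\ne\emptyset$. So, with $\log0=-\infty$, the induction hypothesis gives
\[
\int Z_D(a,\bar a')\,d\mu^{(n-1)}(\bar a')\ge\lambda\log r+(n-1)c+\max\{0,\,1+\lambda\log u(a)\}.
\]
For $u\in[0,1]$ we have $\max\{0,1+\lambda\log u\}\ge u-u_0$. This is clear for $u\le u_0$, and on $[u_0,1]$ it follows from concavity by comparing the values at the endpoints. Integrating over $a$, we obtain
\[
\int Z_D\,d\mu^{(n)}\ge\lambda\log r+(n-1)c+\bar u-u_0 .
\]
Finally $\log(\bar u/\lambda)\le\bar u/\lambda-1$ gives $\bar u-u_0\ge\lambda\log\bar u+c$, and \eqref{ind} follows.

To prove the lemma we may assume $\mu^{(n)}(D)>0$. Take $\lambda=\mu^{(n)}(D)^{1/n}$. The right side of \eqref{ind} becomes $n(\lambda-e^{-1/\lambda})$, and $e^{-1/\lambda}\le\lambda/e\le\lambda/2$.
\end{proof}

\begin{prop}\label{rate}
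Let $T$ be any theory and $\mu_x$ a generically stable measure. For every formula $\phi(x,y)$ and every nonempty type-definable set $B$,
\[
\lim_{n\to\infty}\mu^{(n)}(W_n)^{1/n}=\sup_{b\in B}\mu(\phi(x,b)).
\]
\end{prop}

\begin{proof}
We first show that $\sigma_n^{1/n}\to0$. For this we may enlarge $B$ to the set of all tuples, so that $\Sh_n$ is definable. Let $z(\bar a)$ be the largest length of a shattered subtuple of $\bar a=(a_1,\dots,a_n)$. If $\Sh_n\ne\emptyset$ then $Z_{\Sh_n}\le z$. So by Lemma \ref{agree} it is enough to show that $\int z\,d\mu^{(n)}=o(n)$.

For $J\subseteq[n]$ let
\[
R_J(\bar a)=\max_b\big(|\{i\in J:\ \models\phi(a_i,b)\}|-|\{i\notin J:\ \models\phi(a_i,b)\}|\big).
\]
Suppose $(a_i)_{i\in I}$ is shattered and $J$ is uniformly random. We can choose $b$, depending only on $J\cap I$, such that $\{i\in I:\ \models\phi(a_i,b)\}=J\cap I$. For this $b$, the indices in $I$ contribute $|I|/2$ on average to the difference above, and the other indices contribute $0$ on average. Hence
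\[
z(\bar a)\le2\cdot2^{-n}\sum_JR_J(\bar a).
\]

Fix $0<\delta<1/4$, take the sets $\Theta_m$ of Definition \ref{gs}, and let $n$ be large. All but a fraction $\delta$ of the sets $J$ satisfy $\big||J|-n/2\big|\le\delta n$. For any such $J$, outside a set of tuples $\bar a$ of measure at most $\delta$, we have $(a_i)_{i\in J}\in\Theta_{|J|}$ and $(a_i)_{i\notin J}\in\Theta_{n-|J|}$. In that case
\[
R_J(\bar a)\le\big|2|J|-n\big|+\delta n\le3\delta n .
\]
Since always $R_J\le n$, we conclude that $\int z\,d\mu^{(n)}\le10\delta n$. This proves that $\sigma_n^{1/n}\to0$.

Now return to the given $B$. For every $\delta>0$ there is $C$ such that $\sigma_t\le C\delta^t$ for all $t$. By Proposition \ref{main}, $\alpha_n\le C(\epsilon+\delta)^n$ for all $n$. On the other hand $\alpha_n\ge\mu(\phi(x,b))^n$ for every $b\in B$, so $\alpha_n\ge\epsilon^n$.
\end{proof}

Here it is not enough that $\mu$ be definable and commute with itself. In the random graph, the nonrealized type adjacent to no vertex and the edge relation have $\epsilon=0$ and $\alpha_n=1$ for all $n$.

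\section{Generics in $fsg$ groups}

Let $G$ be a definable group carrying a left invariant generically stable measure $\mu$. These are the $fim$ groups of \cite{CGK}. In $NIP$ theories they include all $fsg$ groups \cite[Fact 3.1]{HPS}. Recall that $G$ is $fsg$ if all left translates of some global type of $G$ are finitely satisfiable in a fixed small model. A definable set $X\subseteq G$ is \emph{generic} if $G$ is a finite union of left translates of $X$, and a type is generic if all its formulas are.

Let $\alpha_n(X)$ be the $\mu^{(n)}$-measure of the set of $(g_1,\dots,g_n)$ contained in a single left translate of $X$. Equivalently, these are the tuples with $g_1X^{-1}\cap\dots\cap g_nX^{-1}\ne\emptyset$. The vanishing of some $\alpha_n(X)$ is what produces a dividing translate in the proof of \cite[Proposition 3.2]{HPS}.

\begin{cor}
In any theory, for $G$, $\mu$ and $X$ as above:
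\newline
(i) $\mu(X)=\lim_n\alpha_n(X)^{1/n}$. The set $X$ is generic if and only if there is $c>0$ with $\alpha_n(X)\ge c^n$ for all $n$.
\newline
(ii) If the left translates of $X$ have VC-dimension $d$, then for $n>d$,
\[
\mu(X)^n\le\alpha_n(X)\le2\binom nd\mu(X)^{n-d}.
\]
In particular $X$ is generic if and only if $\alpha_{d+1}(X)>0$.
\end{cor}

\begin{proof}
We recall why $X$ is generic if and only if $\mu(X)>0$ (see also \cite{CGK}). One direction follows from invariance. If $\mu(X)>0$, then Definition \ref{gs} gives a finite subset of $G$ meeting every $gX$, so $X^{-1}$ is generic. Then $\mu(X^{-1})>0$, and the same argument shows that $X$ is generic.

Now apply Proposition \ref{rate} and Corollary \ref{vc} to the formula $x\in yX$, with $B=G$ and $\epsilon=\mu(X)$.
\end{proof}

We finish by showing that Proposition \ref{rate} is optimal, and that Propositions 2.1 and 3.2 and Corollary 3.3 of \cite{HPS} all fail without $NIP$. The construction places a generic predicate \cite{ChP} inside a closed null set of the kind introduced by Erd\H os and Kakutani \cite{EK}. It is an unconditional analogue, with adjustable parameters, of the integers with a predicate for the primes and their negatives. That structure was analysed under Dickson's conjecture in \cite{KS}, and is shown in \cite{CJ} not to have the fractional Helly property. We call a measure \emph{smooth} if it is the only global extension of its restriction to some small model.

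\begin{prop}\label{example}
Let $(\eta_n)$ be any sequence in $[0,1]$ tending to $0$. There is an abelian $fsg$ group $G$, with supersimple theory of $SU$-rank $1$, which has a smooth, generically stable, invariant measure $\mu$ and a definable subset $P$ such that:
\newline
(i) $\mu(P)=0$, but $\alpha_n(P)>0$ and $\alpha_n(P)\ge\eta_n^{\,n}$ for all $n$;
\newline
(ii) $P$ is not generic, but no translate of $P$ forks over $\emptyset$;
\newline
(iii) some nongeneric global type has a stabilizer of bounded index and has no translate which forks over $\emptyset$.
\end{prop}

\begin{proof}
Choose integers $1\le M_1<M_2<\cdots$ such that $\eta_n\le4^{-s}$ whenever $n\ge2^{M_s}$. Let $K_1,K_2,\dots$ be the sequence of $\mathbb F_2$-vector spaces consisting of $2^{M_1}$ spaces of dimension $M_1$, then $2^{M_2}$ spaces of dimension $M_2$, and so on. Let $q_j=|K_j|$. Since $1/4\le(1-1/q)^q\le1/e$ for $q\ge2$, we have
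\begin{equation}\label{products}
\prod_j(1-1/q_j)=0,\qquad\rho_n:=\prod_{j:\,q_j\le n}(1-1/q_j)\ge\eta_n .
\end{equation}
Note also that $\rho_n>0$. Put $K=\prod_jK_j$ and $C=\{\kappa\in K:\kappa_j\ne0\text{ for all }j\}$.

\medskip\noindent
\emph{The theory.} Let $\mathcal K$ be the class of triples $(V,\pi,P)$, where $V$ is an $\mathbb F_2$-vector space, $\pi=(\pi_j):V\to K$ is linear, and $P\subseteq\pi^{-1}(C)$. We use the language of groups, with unary predicates for $P$ and for the fibres of each $\pi_j$. Then $\mathcal K$ is universally axiomatizable. Let $T$ consist of its axioms, together with the following sentence for each $r$ and $l$ such that $q_j>r$ for all $j>l$:
\begin{quote}
for every subspace $A$ of size $r$, every $J\subseteq A$ and all $c_j\in K_j\setminus\pi_j(J)$ ($j\le l$), there is $v\notin A$ with $\pi_j(v)=c_j$ for $j\le l$ and $\{a\in A:v+a\in P\}=J$.
\end{quote}
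Any instance of this requirement in a member of $\mathcal K$ can be met in an extension. Indeed, choose $c_j\notin\pi_j(J)$ also for $j>l$, adjoin a new basis vector $v$ with $\pi(v)=(c_j)_j$, and add $v+J$ to $P$. So $T$ is consistent, by a union of chains. In an $\omega$-saturated model of $T$ we have:
\begin{quote}
$(*)$ if $A$ is a finite subspace, $J\subseteq A$, $\kappa\in K$ and $\kappa+\pi(J)\subseteq C$, then there is $v\notin A$ with $\pi(v)=\kappa$ and $\{a\in A:v+a\in P\}=J$.
\end{quote}
Every extension of $A$ in $\mathcal K$ by one dimension is described by such a pair $(\kappa,J)$, and the zero space has a unique structure in $\mathcal K$. By back and forth, $T$ is complete and eliminates quantifiers. By compactness, every small extension in $\mathcal K$ of a small subspace of $\monster$ embeds in $\monster$ over that subspace. Let $G=(\monster,+)$.

\medskip\noindent
\emph{Forking.} By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, an invariant ternary relation with symmetry, transitivity, finite character, local character, extension, and the independence theorem over models witnesses simplicity and is nonforking independence. For linear independence, only the last two properties need checking.

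For the independence theorem, let $A_1,A_2,A_3$ be extensions of a model $M$. Suppose that each sum $A_i\oplus_MA_j$ is given a structure in $\mathcal K$ extending those of $A_i$ and $A_j$. Define $\pi$ on $A_1\oplus_MA_2\oplus_MA_3$ by linearity, and let $P$ be the union of the three given predicates. The three sums intersect pairwise in the $A_i$, so the result is a member of $\mathcal K$ extending all three. Embedding it in $\monster$ and using quantifier elimination gives the independence theorem. Extension is the same argument with two summands.

Thus $T$ is simple and nonforking independence is linear independence. In particular the $SU$-rank is $1$, and no nonalgebraic $1$-type forks over $\emptyset$.

\medskip\noindent
\emph{The measure.} Let $H_l=\bigcap_{j\le l}\ker\pi_j$, a definable subgroup of index $q_1\cdots q_l$. Give each coset of $H_l$ the measure $1/(q_1\cdots q_l)$, and let $\mu$ be any extension of this assignment to a global measure on $G$.

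By quantifier elimination, a formula $\psi(x,y)$ with $x$ a single variable is a Boolean combination of formulas not involving $x$ and formulas of the forms
\[
\pi_j(x+s(y))=c,\qquad x=s(y),\qquad P(x+s(y)),
\]
with $s$ a term. Let $U_b$ be the set obtained from $\psi(x,b)$ by replacing the formulas of the last two kinds by ``false''. Each instance of those two kinds is contained in a union of $H_l$-cosets of measure at most $\prod_{j\le l}(1-1/q_j)$. So by \eqref{products}, for each $\delta>0$ there is $l$ with the following property. For every $b$, the set $U_b$ is a union of $H_l$-cosets, and
\begin{equation}\label{sandwich}
\psi(x,b)\,\triangle\,U_b\subseteq E_b
\end{equation}
for some union $E_b$ of $H_l$-cosets with $\mu(E_b)\le\delta$.

Hence $\mu(\psi(x,b))=\mu(U_b)$. This shows that the extension $\mu$ is unique, so it is smooth and translation invariant. It also shows that $\mu$ is definable, since $U_b$ depends only on the truth values of finitely many formulas in $b$.

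Let $\Theta_m$ be the set of $m$-tuples in which the frequency of every union of $H_l$-cosets is within $\delta$ of its measure. By the law of large numbers on the finite group $G/H_l$, we have $\mu^{(m)}(\Theta_m)\to1$. By \eqref{sandwich}, in any such tuple the frequency of $\psi(x,b)$ is within $3\delta$ of its measure, for every $b$. So $\mu$ is generically stable.

By \eqref{sandwich} again, a definable set of positive measure contains a coset of some $H_l$, and therefore meets every model. So if all formulas of a global type have positive measure, then all its translates are finitely satisfiable in every model. Thus $G$ is $fsg$.

\medskip\noindent
\emph{The set $P$.} We have seen that $\mu(P)=0$, so $P$ is not generic. Suppose that $\pi_j(a_i)\ne0$ for all $i\le n$ and all $j$ with $q_j\le n$. The set of such tuples $(a_1,\dots,a_n)$ has measure $\rho_n^{\,n}$. Put $\kappa_j=0$ when $q_j\le n$, and choose $\kappa_j\notin\{\pi_j(a_1),\dots,\pi_j(a_n)\}$ when $q_j>n$. Then $\kappa+\pi(a_i)\in C$ for all $i$. By $(*)$ there is $v$ with $a_1,\dots,a_n\in v+P$. So $\alpha_n(P)\ge\rho_n^{\,n}$, which proves (i).

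Finally fix $\kappa\in C$. Let $p(x)$ be the nonrealized global type saying that $\pi(x)=\kappa$ and that $P(x+g)$ holds exactly for $g\in\ker\pi$. It is consistent by $(*)$ and complete by quantifier elimination. It contains $P(x)$, so it is not generic. Its stabilizer is $\ker\pi$, which has index $2^{\aleph_0}$. Its translates are nonalgebraic, so they do not fork over $\emptyset$. This proves (iii). It also proves (ii), since $g+P$ belongs to $g+p$.
\end{proof}

\end{document}
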